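\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cald}{\mathcal{D}}
\begin{document}

\title[On the simple modules of derived equivalent smooth DG algebras]{On the simple modules of derived equivalent smooth DG algebras: division rings and separable motives}
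\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the endomorphism rings of the simple modules are not a derived invariant of smooth finite-dimensional DG algebras, even if the semisimple part is a product of division algebras in degree zero. For example, there is a $\mathbb{Q}$-algebra of global dimension at most two whose three simple modules all have the same number field $K$ as endomorphism ring, and which is derived equivalent to a finite-dimensional DG algebra with semisimple part $K\times K\times K'$, where $K'\not\cong K$. Moreover, we determine exactly what is preserved. Up to adding a common factor, two separable algebras are the semisimple parts of derived equivalent smooth finite-dimensional DG algebras if and only if their noncommutative motives are stably isomorphic. One of the two DG algebras can always be chosen to be an ordinary algebra, and the other to have no cohomology above degree one.
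\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The structure theory of finite-dimensional differential graded (DG) algebras was developed by Orlov in \cite{O1,O2}. We say that such an algebra $A$ has \emph{semisimple part} $E$ if $A=E\oplus J$, where $E$ is a separable algebra in degree zero and $J$ is a nilpotent DG ideal. Every ordinary finite-dimensional algebra over a perfect field is of this form. Up to shift, the simple $A$-modules are the simple $E$-modules. Thus knowing $E$ up to Morita equivalence is the same as knowing the list of the endomorphism rings of the simple modules.

It is a basic question whether this list can be recovered from the derived category. For hereditary algebras, Ringel showed that every complete exceptional sequence has the same endomorphism rings as the simple modules \cite{Ri}. For smooth DG algebras, Efimov showed that the simple modules can be far from the derived category if one allows the semisimple part to consist of endomorphism algebras of complexes; in that generality even phantoms have finite-dimensional models \cite{Ef}. Such models of phantoms are never basic, see \cite{Go}, and they say nothing about the algebras considered here. To our knowledge, the question has remained open both for ordinary algebras and for smooth DG algebras with a semisimple part in the above sense.

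In this paper, we settle it for smooth DG algebras. The answer is negative, and the failure is measured by the category $\Sep(k)$ of noncommutative motives of separable algebras \cite{MP,TV}, whose morphisms are Grothendieck groups of bimodules. Suppose that $X$ is an $F$-$E$-bimodule whose class is an isomorphism in $\Sep(k)$. In Theorem~\ref{thm main}, we construct an equivalence
\begin{equation}\label{eq intro}
\cald^b(\operatorname{mod}B)\cong \per A,\qquad B/\rad B=E\times E\times E,\qquad A/\rad A=E\times E\times F,
\end{equation}
where $B$ is an ordinary triangular algebra of global dimension at most two and $A$ is a finite-dimensional DG algebra. Conversely, Proposition~\ref{prop necessary} shows that the motive of the semisimple part is a derived invariant. Together these results give a complete classification up to common factors, see Theorem~\ref{thm classification}.

We point out that we do \emph{not} settle the question for two ordinary algebras. Our algebra $A$ satisfies $H^i(A)=0$ for $i\ge2$, but $H^1(A)\neq0$.

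The construction has three steps. First we present an algebra $Q$ that is Morita equivalent to $F$ by generators and relations over $E$, in such a way that the relations are independent. Then we encode the presentation in a triangular algebra $B$ with three levels, by the method of Neeman, Ranicki and Schofield \cite{NRS}. The $Q$-modules become $B$-modules without self-extensions. For $E=Q=k$, modules of this kind are known from the Bondal--Kuznetsov quiver \cite{Ku}, see also \cite{LS}. The new observation is that these modules can be completed to two generators $P$ and $S$ of the derived category that are dual to each other, in the same way as the projective and the simple modules. Finally, we prove in Theorem~\ref{thm model} that $P$ and $S$ really are the projective and the simple modules of a finite-dimensional DG algebra. This step refines results of Efimov \cite{Ef}, who constructs finite cell models and finite-dimensional models up to Morita equivalence. Here it is essential to keep the generator fixed.

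Examples are given in section~\ref{sect examples}. Over every number field and every $p$-adic field, a division algebra of degree six can be exchanged, together with one copy of the ground field, for two division algebras of degrees two and three. Over $\mathbb{Q}$, one number field can be exchanged for another. Over finite fields and over $\mathbb{R}$, on the other hand, the list of division rings is a derived invariant.

\section{Recollections}
Let $k$ be a field. Modules are right modules unless stated otherwise, $k$ acts centrally on bimodules, and differentials have degree $+1$. The letters $E,F,G,H$ always denote separable $k$-algebras. Recall that these are finite-dimensional symmetric algebras, and that the category of $E$-$F$-bimodules is semisimple. Tensor products over DG algebras are derived. For general information on DG algebras we refer to \cite{Ke}.

\subsection{Finite-dimensional DG algebras}
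\begin{definition}
A finite-dimensional DG algebra $A$ has \emph{semisimple part} $E$ if $A=E\oplus J$, where $E$ is a DG subalgebra concentrated in degree zero and $J$ is a nilpotent DG ideal.
\end{definition}
In this case $J$ is the radical of the underlying algebra. Moreover $E=H^0(A)/\rad H^0(A)$, so $E$ only depends on the quasi-isomorphism class of $A$.

We write $\cald(A)$ for the derived category and $\per A$ for the subcategory of perfect modules. A perfect module $P$ is a \emph{generator} if $\RHom_A(P,Z)=0$ implies $Z=0$ for all $Z\in\cald(A)$. Equivalently, the thick closure of $P$ is $\per A$. In that case $P$ is an invertible $\REnd_A(P)$-$A$-bimodule, and every DG algebra that is quasi-isomorphic to $\REnd_A(P)$ is said to be \emph{derived equivalent} to $A$.

A DG algebra is \emph{smooth} if it is perfect as a bimodule over itself. Smoothness is preserved by derived equivalences and by tensoring with separable algebras. Over a smooth DG algebra, every module with finite-dimensional total cohomology is perfect.

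\subsection{Separable motives}\label{sect motives}
The objects of the category $\Sep(k)$ are the separable $k$-algebras. The group $\Hom(E,F)$ is the Grothendieck group of finite-dimensional $E$-$F$-bimodules, and the composition is induced by the tensor product \cite{MP,TV}. This category is additive, with direct sum $E\times F$. We write $E\simeq F$ if $E$ and $F$ are isomorphic in $\Sep(k)$. This holds in particular if they are Morita equivalent.

By semisimplicity, a bimodule is determined by its class. Let $X^*=\Hom_k(X,k)$. Since $F$ is symmetric, we have $(X\otimes_FY)^*\cong Y^*\otimes_FX^*$ and $F^*\cong F$. Therefore, if $[X]$ is invertible then so is $[X^*]$.

\subsection{Presentations}
Let $V$ be a finite-dimensional $E$-bimodule, let $T_E(V)$ be its tensor algebra, and let $Q=T_E(V)/I$ be a quotient algebra. Then there is an exact sequence of $Q$-bimodules
\begin{equation}\label{eq lewin}
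0\to I/I^2\to Q\otimes_EV\otimes_EQ\to Q\otimes_EQ\to Q\to0,
\end{equation}
see \cite{Le,BK}. It is obtained by tensoring the standard bimodule resolution of $T_E(V)$ with $Q$ on both sides.

\subsection{Dense subcategories}
A strictly full triangulated subcategory $\mathcal{S}$ of $\mathcal{T}$ is \emph{dense} if its thick closure is $\mathcal{T}$.
\begin{thm}\cite[Theorem 2.1]{Th}\label{thm thomason}
Let $\mathcal{T}$ be essentially small and $\mathcal{S}\subset\mathcal{T}$ dense. If the classes of the objects of $\mathcal{S}$ generate $K_0(\mathcal{T})$, then $\mathcal{S}=\mathcal{T}$.
\end{thm}

Let $C$ be a DG algebra and $S$ a DG $G$-$C$-bimodule. We say that an $H$-$C$-bimodule $Z$ is \emph{built from} $S$ if it lies in the smallest strictly full triangulated subcategory of $\cald(H^\op\otimes C)$ that contains $W\otimes_GS$ for all finite-dimensional $H$-$G$-bimodules $W$. Direct summands are not allowed. Equivalently, there is a sequence $0=Z_0\to Z_1\to\dots\to Z_m=Z$ whose successive cones, called the \emph{layers}, are of the form $W_j\otimes_GS$, with $W_j$ finite-dimensional and graded.

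\subsection{Finite cell algebras}
Let $\Alg_G$ be the $\infty$-category of DG algebras $\Lambda$ equipped with a morphism $G\to\Lambda$, with quasi-isomorphisms inverted. An $H$-$\Lambda$-bimodule is called \emph{cellular} if it is built from the $G$-$\Lambda$-bimodule $\Lambda$.

Let $W$ be a finite-dimensional graded $G$-bimodule and $c\colon W\to\Lambda$ a morphism of complexes of $G$-bimodules. The pushout $\Lambda\to\Lambda'$ of the augmentation $T_G(W)\to G$ along $T_G(W)\to\Lambda$ is called a \emph{cell attachment}. For every morphism $\Lambda\to\Gamma$, the space of extensions to $\Lambda'$ is the space of null-homotopies of $W\to\Lambda\to\Gamma$. A \emph{finite cell morphism} is a finite composition of cell attachments. Such morphisms are stable under pushouts.

We say that $\Lambda$ is a \emph{finite cell algebra over $G$} if $G\to\Lambda$ is a finite cell morphism. Equivalently, $\Lambda$ is quasi-isomorphic under $G$ to a cofibrant DG algebra of the form
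\begin{equation}\label{eq cell}
\bigl(T_G(W_1\oplus\dots\oplus W_r),d\bigr),\qquad d(W_j)\subset T_G(W_1\oplus\dots\oplus W_{j-1}),
\end{equation}
where the $W_j$ are finite-dimensional graded $G$-bimodules.

We also need the universal property of endomorphism algebras.
\begin{prop}\cite[section 4.7.1]{Lu}, \cite{To}\label{prop morita}
Let $C\in\Alg_E$, let $\Gamma$ be a DG algebra and $Z$ an $E$-$\Gamma$-bimodule. Then $\Map_{\Alg_E}(C,\REnd_\Gamma Z)$ is naturally equivalent to the space of pairs $(M,\psi)$, where $M$ is a $C$-$\Gamma$-bimodule and $\psi\colon Z\to M$ is an equivalence of $E$-$\Gamma$-bimodules.
\end{prop}
We refer to the points of this space as \emph{$C$-actions} on $Z$.

\section{The motive of the semisimple part}
We begin with the part of the semisimple quotient that the derived category does remember.

\begin{prop}\label{prop necessary}
Let $A$ and $A'$ be smooth finite-dimensional DG algebras with semisimple parts $E$ and $E'$. If $A$ and $A'$ are derived equivalent, then $E\simeq E'$.
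\end{prop}
\begin{proof}
For every separable algebra $H$, the functor $-\otimes_AE$ induces a map
\[\pi_H\colon K_0(\per(H^\op\otimes A))\to\Hom(H,E)\]
which is natural in $H\in\Sep(k)$. It is surjective, because it sends $[W\otimes_EA]$ to $[W]$. We claim that its kernel is the left kernel of the Euler form $\chi$ of $\per(H^\op\otimes A)$.

Let $W$ be a complex of $H$-$E$-bimodules with finite-dimensional cohomology, viewed as an $H$-$A$-bimodule. It is perfect, since $H^\op\otimes A$ is smooth, and by adjunction we have $\chi(x,[W])=\chi(\pi_Hx,[W])$. The Euler form of a semisimple algebra is non-degenerate. Hence the left kernel of $\chi$ is contained in $\ker\pi_H$.

Conversely, every perfect module $M$ is a finite iterated extension of the objects $M\otimes_A(J^i/J^{i+1})$. These are complexes of $H$-$E$-bimodules with finite-dimensional cohomology. So $\pi_Hx=0$ implies $\chi(x,[M])=0$, which proves the claim.

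An invertible $A$-$A'$-bimodule induces equivalences $\per(H^\op\otimes A)\cong\per(H^\op\otimes A')$ which commute with tensoring by bimodules on the left. By the claim, the functors $\Hom(-,E)$ and $\Hom(-,E')$ on $\Sep(k)$ are isomorphic. The result follows from Yoneda's lemma.
\end{proof}

\section{Finite-dimensional models from dual generators}
In this section, we give a criterion for an endomorphism algebra to have a finite-dimensional model with a prescribed semisimple part.

\subsection{Finite cell morphisms}
Let $\Lambda\in\Alg_G$. For a morphism $\Lambda\to\Gamma$ and a $\Lambda$-module $Z$, write $Z_\Gamma=Z\otimes_\Lambda\Gamma$. We say that a type of datum can be \emph{adjoined finitely} if the functor that sends $\Gamma$ to the space of such data over $\Gamma$ is corepresented by a finite cell morphism $\Lambda\to\Lambda'$.

\begin{lemma}\label{lem adjoin}
Let $Z,Z'$ be cellular $H$-$\Lambda$-bimodules. Each of the following can be adjoined finitely.

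{\rm(a)} A null-homotopy of $f_\Gamma$, for a given morphism $f\colon Z\to Z'$.

{\rm(b)} A morphism $Z_\Gamma\to Z'_\Gamma$.

{\rm(c)} An equivalence $Z_\Gamma\to Z'_\Gamma$.

{\rm(d)} A $C$-action on $Z_\Gamma$, for a given finite cell algebra $C$ over $H$.
\end{lemma}
\begin{proof}
(a) Let $h(\Gamma)=\RHom_{H^\op\otimes\Gamma}(Z_\Gamma,Z'_\Gamma)$. If $Z=W\otimes_G\Lambda$ and $Z'=W'\otimes_G\Lambda$, then
\[h(\Gamma)\cong\Hom_{G^\op\otimes G}(W'',\Gamma),\qquad\text{where }W''=\Hom_G(W',G)\otimes_HW.\]
In general, the filtrations of $Z$ and $Z'$ give a finite filtration of the functor $h$ by functors of this form. We show by induction on the length of such a filtration that a null-homotopy of any cocycle $f\in h(\Lambda)$ can be adjoined finitely.

Let $h'\to h\to h''$ be a fibre sequence in which $h''$ is a single layer and $h'$ has a shorter filtration. Adjoining a null-homotopy of the image of $f$ in $h''(\Lambda)$ is a cell attachment $\Lambda\to\Lambda_1$. The universal null-homotopy determines a lift $f'\in h'(\Lambda_1)$ of $f$. The null-homotopies of $f$ that lie over the universal one are precisely the null-homotopies of $f'$, and these can be adjoined finitely by induction.

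(b) A morphism is the same as a null-homotopy of the zero map $Z\to Z'[1]$.

(c) First adjoin a morphism $f$. Its cone is cellular. The space of null-homotopies of the identity of $\cone(f)_\Gamma$ is contractible if $f_\Gamma$ is an equivalence, and it is empty otherwise. Now apply (a).

(d) We use induction on the number of cell attachments in $C$. Suppose that $C$ is obtained from $C'$ by an attachment along $c\colon W\to C'$, and that a $C'$-action has been adjoined. An extension to a $C$-action is a null-homotopy of $W\to\REnd_\Gamma(Z_\Gamma)$, or equivalently, of the adjoint morphism $W\otimes_HZ_\Gamma\to Z_\Gamma$. Both of these bimodules are cellular, so (a) applies.
\end{proof}

\begin{lemma}\label{lem retraction}
If $i\colon\Lambda\to\Lambda'$ is a finite cell morphism and $p\colon\Lambda'\to\Lambda$ is a retraction of $i$, then $p$ is a finite cell morphism.
\end{lemma}
\begin{proof}
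We use induction on the number of cell attachments in $i$. Let $\Lambda\to\Lambda_1$ be the first one, with attaching map $c\colon W\to\Lambda$. The restriction $p_1\colon\Lambda_1\to\Lambda$ of $p$ corresponds to a null-homotopy of $c$. Comparing with this null-homotopy identifies the space of all null-homotopies of $c$ over $\Gamma$ with the space of maps $W[1]\to\Gamma$. Thus $\Lambda_1$ is the coproduct of $\Lambda$ and $T_G(W[1])$, and $p_1$ corresponds to the zero map. So $p_1$ is the cell attachment along $W[1]\to\Lambda_1$.

Let $\Lambda''$ be the pushout of $\Lambda'\leftarrow\Lambda_1\to\Lambda$. Then $p$ factors as $\Lambda'\to\Lambda''\to\Lambda$. The first map is a pushout of $p_1$, hence a cell attachment. The second map is a retraction of $\Lambda\to\Lambda''$, which is a pushout of $\Lambda_1\to\Lambda'$ and therefore consists of fewer attachments than $i$.
\end{proof}

\subsection{Change of generator}
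\begin{prop}\label{prop change}
Let $C$ be a finite cell algebra over $E$, and let $S$ be a cellular $G$-$C$-bimodule. Suppose that the $E$-$C$-bimodule $C$ is built from $S$. Then $\Omega=\REnd_C(S)$ is a finite cell algebra over $G$.
\end{prop}
\begin{proof}
The hypotheses imply that $S$ is a generator of $\per C$. Thus $S$ is an invertible $\Omega$-$C$-bimodule with inverse $L=\RHom_C(S,C)$. Applying $\RHom_C(S,-)$ to a filtration that builds $C$ from $S$, we see that $L$ is cellular as an $E$-$\Omega$-bimodule. Let $W_1\otimes_G\Omega,\dots,W_m\otimes_G\Omega$ be the layers.

For $\Gamma\in\Alg_G$, let $\mathcal{Y}(\Gamma)$ be the space of pairs $(M,\varphi)$, where $M$ is a $C$-$\Gamma$-bimodule and $\varphi\colon S\otimes_CM\to\Gamma$ is an equivalence of $G$-$\Gamma$-bimodules. The functor $S\otimes_C-$ identifies $C$-$\Gamma$-bimodules with $\Omega$-$\Gamma$-bimodules. So Proposition~\ref{prop morita} shows that $\mathcal{Y}$ is corepresented by $\Omega$, and that the universal bimodule $M$ is $L$.

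Let $\mathcal{X}(\Gamma)$ be the space of the following data.
\begin{itemize}
\item[(i)] Morphisms of $E$-$\Gamma$-bimodules $\delta_j\colon W_j\otimes_G\Gamma[-1]\to Z_{j-1}$ for $j=1,\dots,m$, where $Z_0=0$ and $Z_j=\cone(\delta_j)$.
\item[(ii)] A pair $(M,\varphi)\in\mathcal{Y}(\Gamma)$.
\item[(iii)] An equivalence $\psi\colon Z_m\to M$ of $E$-$\Gamma$-bimodules.
\end{itemize}
We adjoin these data in two different orders.

First start from $G$. By Lemma~\ref{lem adjoin}(b), we can adjoin $\delta_1,\dots,\delta_m$ finitely. By Proposition~\ref{prop morita}, the pair $(M,\psi)$ is a $C$-action on the cellular bimodule $Z_m$, and it can be adjoined finitely by Lemma~\ref{lem adjoin}(d). Since $S$ is cellular, $S\otimes_CM$ has a finite filtration by bimodules of the form $W\otimes_EZ_m$, and hence it is cellular. So $\varphi$ can be adjoined finitely by Lemma~\ref{lem adjoin}(c). This shows that $\mathcal{X}$ is corepresented by a finite cell algebra $\Lambda$ over $G$.

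Now start from $\Omega$, over which the pair $(M,\varphi)$ is given, with $M=L$ cellular. Adjoin the $\delta_j$ and then $\psi$, using Lemma~\ref{lem adjoin}(b) and (c). This shows that the morphism $\Omega\to\Lambda$ corresponding to the projection $\mathcal{X}\to\mathcal{Y}$ is a finite cell morphism.

The chosen filtration of $L$ lifts the universal point of $\mathcal{Y}(\Omega)$ to $\mathcal{X}(\Omega)$. It therefore defines a retraction $\Lambda\to\Omega$, which is a finite cell morphism by Lemma~\ref{lem retraction}. Hence so is the composition $G\to\Lambda\to\Omega$.
\end{proof}

\subsection{The finite-dimensional model}
\begin{thm}\label{thm model}
Let $C$ and $S$ be as in Proposition~\ref{prop change}. Let $P$ be a $G$-$C$-bimodule which is perfect over $C$, and suppose that $\RHom_C(P,S)\cong G$ in the derived category of $G$-bimodules. Then $\REnd_C(P)$ is quasi-isomorphic to a finite-dimensional DG algebra with semisimple part $G$.
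\end{thm}
\begin{proof}
By Proposition~\ref{prop change}, we may assume that $\Omega=\REnd_C(S)$ is of the form (\ref{eq cell}). Let $W=W_1\oplus\dots\oplus W_r$.

The complex $\RHom_C(P,S)$ is an $\Omega$-$G$-bimodule whose underlying $G$-bimodule is $G$. By Proposition~\ref{prop morita}, it is given by a morphism $\varepsilon\colon\Omega\to G$ in $\Alg_G$. Since $\Omega$ is cofibrant, we may take $\varepsilon$ to be a homomorphism of DG algebras that is the identity on $G$. Replacing each generator $w$ by $w-\varepsilon(w)$ preserves the form (\ref{eq cell}). So we may assume that $\overline\Omega=\ker\varepsilon$ is the ideal generated by $W$.

Since $S$ is a generator, the contravariant functor $\RHom_C(-,S)$ is fully faithful on $\per C$. Therefore
\[\REnd_C(P)\cong\REnd_{\Omega^\op}(G)^\op.\]
Let $\mathcal{B}=\bigoplus_{n\ge0}(\overline\Omega[1])^{\otimes_Gn}$ be the bar construction, which is a DG coalgebra over $G$. The twisted tensor product $\Omega\otimes_G\mathcal{B}$ is a homotopically projective resolution of the left module $G$. The convolution algebra $\mathcal{B}^\vee=\Hom_{G^\op}(\mathcal{B},G)$ acts on it from the right. This identifies $\mathcal{B}^\vee$ with $\REnd_{\Omega^\op}(G)^\op$, because $\Hom_{\Omega^\op}(\Omega\otimes_G\mathcal{B},G)=\mathcal{B}^\vee$.

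Choose positive integer weights for $W_1,\dots,W_r$ recursively, such that all monomials occurring in $d(W_j)$ have smaller weight than $W_j$. Let $\mathcal{B}_m\subset\mathcal{B}$ be the part of weight at most $m$. This is a finite-dimensional DG subcoalgebra. The associated graded complex of this filtration is the bar complex of $T_G(W)$ with zero differential, whose cohomology is $G\oplus W[1]$.

Let $m$ be at least the largest weight in $W$. Then $\mathcal{B}_{n+1}/\mathcal{B}_n$ is acyclic for all $n\ge m$, so the inclusion $\mathcal{B}_m\to\mathcal{B}$ is a quasi-isomorphism. Since $G$ is semisimple, the restriction $\mathcal{B}^\vee\to\mathcal{B}_m^\vee$ is a quasi-isomorphism of DG algebras.

Finally, $\mathcal{B}_m^\vee=G\oplus J$, where $J$ is the DG ideal of the functionals that vanish on $\mathcal{B}_0=G$. A tensor in $\mathcal{B}_m$ has at most $m$ factors, and thus $J^{m+1}=0$.
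\end{proof}

\section{The derived equivalence associated to a bimodule}
Until section~\ref{sect main}, we fix a finite-dimensional $F$-$E$-bimodule $X\neq0$ whose class is an isomorphism in $\Sep(k)$.

No simple factor of $F$ or of $E$ can act by zero on $X$, since $[X]$ is invertible. Therefore $Q=\End_F(X)^\op$ is a separable algebra containing $E$, and the $F$-$Q$-bimodule $X$ is a Morita equivalence. In particular $\End_Q(X)=F$. Since $X=X\otimes_QQ$, the class of the $Q$-$E$-bimodule $Q$ is invertible. By section~\ref{sect motives}, the same holds for its dual, the $E$-$Q$-bimodule $Q$. Consequently, the map
\begin{equation}\label{eq theta}
\theta\colon\Hom(E,E)\to\Hom(Q,Q),\qquad\theta[W]=[Q\otimes_EW\otimes_EQ]
\end{equation}
is bijective.

\subsection{Balanced presentations}
\begin{definition}
A \emph{presentation} of $Q$ consists of finite-dimensional $E$-bimodules $V$ and $R$, a bimodule map $\rho\colon R\to T_E(V)$, and an isomorphism $T_E(V)/(\rho R)\cong Q$ under $E$. It is \emph{quadratic} if $\rho R\subset E\oplus V\oplus (V\otimes_EV)$, and it is \emph{balanced} if
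\begin{equation}\label{eq balanced}
\theta\bigl([E]-[V]+[R]\bigr)=[Q].
\end{equation}
\end{definition}

\begin{lemma}\label{lem presentation}
{\rm(a)} The algebra $Q$ has a balanced quadratic presentation.

{\rm(b)} In a balanced presentation, the map $\rho$ is injective.
\end{lemma}
\begin{proof}
(a) Choose a surjection $T_E(V)\to Q$. Since $\theta$ is surjective, there are bimodules $V'$ and $R$ such that $\theta([E]-[V]-[V']+[R])=[Q]$. Replace $V$ by $V\oplus V'$, mapping $V'$ to zero, and let $I$ be the kernel of $T_E(V)\to Q$. Now (\ref{eq balanced}) holds, and (\ref{eq lewin}) gives $[I/I^2]=\theta[R]$. Hence there is an isomorphism $Q\otimes_ER\otimes_EQ\cong I/I^2$. Lift its restriction to $R$ to an $E$-bimodule map $\rho\colon R\to I$. Then $I=(\rho R)+I^2$.

The ideal $\overline I=I/(\rho R)$ of $T_E(V)/(\rho R)$ satisfies $\overline I=\overline I^2$, but it may be nonzero. It has finite codimension in a finitely generated algebra, so it is finitely generated as a left ideal. Let $u=(u_1,\dots,u_n)^T$ be a column of generators. Since $\overline I=\overline I^2=\sum_j\overline Iu_j$, there is an $n\times n$ matrix $\mu$ with entries in $I$ such that $(1-\mu)u=0$.

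Adjoin an $n\times n$ matrix $z$ of free generators, and impose the $n^2$ relations
\[z(1-\mu)=1.\]
This adds the same bimodule $(E\otimes_kE)^{n^2}$ to $V$ and to $R$, so (\ref{eq balanced}) is preserved. In the new quotient we have $u=z(1-\mu)u=0$. Thus $I$ maps to zero, so $\mu=0$ and $z=1$. The new quotient is therefore $Q$, and we have found a balanced presentation.

To make it quadratic, let $\ell\ge 2$ bound the degrees of the relations. For $2\le j\le\ell$, add a copy $\{\langle w\rangle\mid w\in V^{\otimes j}\}$ of $V^{\otimes j}$ to the generators, together with the relations
\[\langle w\otimes v\rangle=\langle w\rangle\, v\qquad(w\in V^{\otimes(j-1)},\ v\in V),\]
where $\langle v\rangle=v$ for $v\in V$. The old relations can now be written in degree at most one. Again we have added the same bimodule to the generators and to the relations.

(b) Let $I=(\rho R)$. The map $Q\otimes_ER\otimes_EQ\to I/I^2$ is surjective, and both sides have the same class by (\ref{eq lewin}) and (\ref{eq balanced}). So it is bijective. Since $E$ is a direct summand of the $E$-bimodule $Q$, its restriction to $R$ is injective.
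\end{proof}

\subsection{The algebra $B$}
Fix a balanced quadratic presentation, and write $\rho=\rho_0+\rho_1+\rho_2$ according to degree. Let $U=Et\oplus V$, where $Et$ is a copy of the bimodule $E$ with central generator $t$. Define a bimodule map $V\oplus R\to U\otimes_EU$ by
\[v\mapsto t\otimes v-v\otimes t,\qquad r\mapsto\rho_0(r)\,t\otimes t+t\otimes\rho_1(r)+\rho_2(r).\]
Setting $t=1$ and using Lemma~\ref{lem presentation}(b), we see that this map is injective. Let $\widetilde R\cong V\oplus R$ be its image, and define
\[B=\begin{pmatrix}E&U&(U\otimes_EU)/\widetilde R\\0&E&U\\0&0&E\end{pmatrix}.\]
Then $B$ is a finite-dimensional algebra with $B/\rad B=E^3$. Let $e_0,e_1,e_2$ be the diagonal idempotents, and let $t_1\in e_0Be_1$ and $t_2\in e_1Be_2$ be the two copies of $t$. We write $B$-modules as triples $M=(M_0,M_1,M_2)$, where $M_i=Me_i$.

The algebra $B$ is the quotient of $T_{E^3}(U\oplus U)$ by the square-zero ideal $\widetilde R$. It is a finite cell algebra over $E^3$, with model $T_{E^3}(U\oplus U\oplus\widetilde R[1])$. The sequence (\ref{eq lewin}) becomes a projective bimodule resolution
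\begin{equation}\label{eq resolution}
0\to Be_0\otimes\widetilde R\otimes e_2B\to\bigoplus_{i=1}^2Be_{i-1}\otimes U\otimes e_iB\to\bigoplus_{i=0}^2Be_i\otimes e_iB\to B\to0,
\end{equation}
where the tensor products are over $E$. In particular, $B$ is smooth of global dimension at most two. Tensoring with (\ref{eq resolution}) also shows that every complex of $H$-$B$-bimodules with finite-dimensional total cohomology is cellular.

Suppose that $t_1\colon M_0\to M_1$ and $t_2\colon M_1\to M_2$ are bijective, and use them to identify the three $E$-modules $M_i$. The relations $t\otimes v-v\otimes t$ say that the two actions of $V$ coincide. The remaining relations say that $\rho R$ acts by zero. Thus the $B$-modules on which $t_1$ and $t_2$ are bijective form a full subcategory equivalent to $\operatorname{Mod}Q$. This subcategory is closed under extensions. Let
\[N=(X,X,X)\]
be the $F$-$B$-bimodule that corresponds to $X$.

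\begin{lemma}\label{lem exceptional}
We have $\RHom_B(N,N)\cong F$.
\end{lemma}
\begin{proof}
By the preceding discussion, $\End_B(N)=\End_Q(X)=F$. Also $\Ext^1_B(N,N)=0$, because $Q$ is semisimple. Since $B$ has global dimension at most two, it suffices to show that $\chi(N,N)=\dim F$.

For an $E$-bimodule $W$, let $h(W)=\dim\Hom_E(X\otimes_EW,X)$. The resolution (\ref{eq resolution}) gives
\[\chi(N,N)=3h(E)-2h(U)+h(\widetilde R)=h(E)-h(V)+h(R).\]
For a $Q$-bimodule $Y$, let $h'(Y)=\dim\Hom_Q(X\otimes_QY,X)$. This function is additive, and $h=h'\circ\theta$. By (\ref{eq balanced}), we obtain $\chi(N,N)=h'(Q)=\dim F$.
\end{proof}

\subsection{Two dual generators}
Left multiplication by $t_i$ is a map of $E$-$B$-bimodules. For $i=1,2$, define
\[P_i=\cone(t_i\colon e_iB\to e_{i-1}B).\]
For every $M\in\cald(B)$, there is a triangle
\begin{equation}\label{eq P}
\RHom_B(P_i,M)\to M_{i-1}\xrightarrow{\,t_i\,}M_i\to\RHom_B(P_i,M)[1].
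\end{equation}
In particular $\RHom_B(P_i,N)=0$. Now let $L_1=(E,0,0)$ and $L_2=(0,0,E)[1]$, and define $E$-$B$-bimodules
\[S_i=\cone\bigl(\RHom_B(N,L_i)\otimes_FN\to L_i\bigr),\]
where the map is the evaluation. Finally, set
\[G=E\times E\times F,\qquad P=P_1\oplus P_2\oplus N[-1],\qquad S=S_1\oplus S_2\oplus N[-1].\]
Both $P$ and $S$ are $G$-$B$-bimodules, where the three factors of $G$ act on the three summands.

\begin{prop}\label{prop dual}
{\rm(a)} $\RHom_B(P,S)\cong G$ as $G$-bimodules.

{\rm(b)} $P$ is a generator of $\per B$.

{\rm(c)} The $E^3$-$B$-bimodule $B$ is built from $S$.

{\rm(d)} $\Hom_{\cald(B)}(P,P[n])=0$ for all $n\ge2$.
\end{prop}
\begin{proof}
(a) Since $\RHom_B(P_j,N)=0$, we have $\RHom_B(P_j,S_i)\cong\RHom_B(P_j,L_i)$. By (\ref{eq P}), this is $E$ if $i=j$ and zero otherwise. Lemma~\ref{lem exceptional} gives $\RHom_B(N,S_i)=0$ and $\RHom_B(N,N)=F$.

(b) Suppose that $\RHom_B(P,Z)=0$. By (\ref{eq P}), the maps $t_1$ and $t_2$ are bijective on every cohomology module $H^q(Z)$. Thus $H^q(Z)$ comes from a $Q$-module, and so it is a summand of a direct sum of copies of $N$. Since $N$ is perfect, Lemma~\ref{lem exceptional} implies that $\Ext_B^p(N,H^q(Z))=0$ for $p>0$.

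The hyperext spectral sequence converges, because $N$ has finite projective dimension. It gives
\[\Hom_B(N,H^q(Z))\cong H^q\RHom_B(N,Z)=0.\]
Since $X$ is a generator of $\operatorname{Mod}Q$, it follows that $H^q(Z)=0$ for all $q$.

(c) Let $H=E^3$ and $\mathcal{T}=\cald^b(\operatorname{mod}H^\op\otimes B)$. Let $\mathcal{S}\subset\mathcal{T}$ be the subcategory of the objects built from $S$. It contains $W'\otimes_FN$ for every finite-dimensional $H$-$F$-bimodule $W'$. By the definition of $S_1$ and $S_2$, it then contains $(W,0,0)$ and $(0,0,W)$ for every finite-dimensional $H$-$E$-bimodule $W$. The module $N$ is filtered by $(X,0,0)$, $(0,X,0)$ and $(0,0,X)$. Hence $\mathcal{S}$ also contains all objects $(0,W'\otimes_FX,0)$.

Since $[X]$ is invertible, the classes $[W'\otimes_FX]$ generate the group $\Hom(H,E)$. In particular, every simple $H$-$E$-bimodule is a summand of some $W'\otimes_FX$. So the thick closure of $\mathcal{S}$ contains all simple $H^\op\otimes B$-modules, and the classes of the objects of $\mathcal{S}$ generate $K_0(\mathcal{T})$. Theorem~\ref{thm thomason} yields $\mathcal{S}=\mathcal{T}$.

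(d) The $P_i$ are complexes of projective modules in degrees $-1$ and $0$, so $\Hom(P_i,P_j[n])=0$ for $n\ge2$. The module $N$ has projective dimension at most two, so $\Hom(N[-1],P_j[n])=\Hom(N,P_j[n+1])=0$ for $n\ge2$. The remaining components were computed in (a).
\end{proof}

\subsection{Main results}\label{sect main}
We can now establish the equivalence (\ref{eq intro}).

\begin{thm}\label{thm main}
Let $E$ and $F$ be separable $k$-algebras. Suppose that there is a finite-dimensional $F$-$E$-bimodule whose class is an isomorphism in $\Sep(k)$. Then there exist
\begin{itemize}
\item[(i)] an ordinary finite-dimensional triangular algebra $B$ of global dimension at most two, with semisimple part $E\times E\times E$, and
\item[(ii)] a smooth finite-dimensional DG algebra $A$ with semisimple part $E\times E\times F$, such that $H^n(A)=0$ for $n\ge2$,
\end{itemize}
which are derived equivalent.
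\end{thm}
\begin{proof}
Let $B$, $G$, $P$ and $S$ be as above. We have seen that $B$ is a finite cell algebra over $E^3$ and that $S$ is cellular. By Proposition~\ref{prop dual}(a) and (c), Theorem~\ref{thm model} applies. Thus $\REnd_B(P)$ is quasi-isomorphic to a finite-dimensional DG algebra $A$ with semisimple part $G=E\times E\times F$. By Proposition~\ref{prop dual}(b), this algebra is derived equivalent to $B$, and hence it is smooth. The vanishing of its cohomology is Proposition~\ref{prop dual}(d).
\end{proof}

In general, an isomorphism in $\Sep(k)$ is a difference of two bimodules. This is no restriction if we allow a common factor.

\begin{thm}\label{thm classification}
For separable $k$-algebras $E$ and $F$, the following are equivalent.

{\rm(a)} There is a separable algebra $H$ such that $E\times H\simeq F\times H$ in $\Sep(k)$.

{\rm(b)} There is a separable algebra $G$ such that $E\times G$ and $F\times G$ are the semisimple parts of two derived equivalent smooth finite-dimensional DG algebras.

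{\rm(c)} Condition {\rm(b)} holds, and in addition the first algebra is an ordinary triangular algebra of global dimension at most two, while the second has no cohomology above degree one.
\end{thm}
\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Proposition~\ref{prop necessary}.

Assume (a), and let $E'=E\times H$ and $F'=F\times H$. Choose $F'$-$E'$-bimodules $X_+$ and $X_-$ such that $[X_+]-[X_-]$ is invertible. Consider the $(F'\times E')$-$(E'\times E')$-bimodule
\[X=\begin{pmatrix}X_+&X_-\\E'&E'\end{pmatrix}.\]
Subtracting the second column of $[X]$ from the first gives a triangular matrix with invertible diagonal entries. So $[X]$ is invertible. Theorem~\ref{thm main} produces algebras with semisimple parts $(E')^6$ and $(E')^5\times F'$. This proves (c) with $G=H\times(E')^5$.
\end{proof}

\begin{remark}
By (\ref{eq P}), we have $\Hom(P_1,P_2[1])=E$. Thus $H^1(A)\ne0$, and $P$ is not a silting object. We do not know whether the second algebra in Theorem~\ref{thm classification}(c) can be chosen to be an ordinary algebra as well.
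\end{remark}

\section{Examples}\label{sect examples}
\subsection{Division algebras of coprime degrees}
Let $D_1$ and $D_2$ be central division algebras over $k$ of coprime degrees $d_1,d_2>1$. Then $D=D_1\otimes D_2$ is a division algebra of degree $d_1d_2$. Let
\[E=k\times D,\qquad F=D_1\times D_2.\]
The isomorphism $E\simeq F$ is due to Tabuada and Van den Bergh \cite{TV}. We realize it by an actual bimodule.

For a bimodule $Y$ over two central simple algebras of degrees $a$ and $b$, call $\dim Y/(ab)$ its rank. The rank determines the class of $Y$. It is multiplicative under tensor products, and it is equal to $1$ on the identity bimodules. Choose positive integers $u,v$ such that $ud_1^2-vd_2^2=1$, and let
\[X=\begin{pmatrix}D_1&D^{\oplus v}\\D_2&D^{\oplus u}\end{pmatrix}.\]
Here the rows correspond to the factors $D_1,D_2$ of $F$, and the columns to the factors $k,D$ of $E$. The matrix of ranks and its inverse are
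\[\begin{pmatrix}d_1&vd_2\\d_2&ud_1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}ud_1&-vd_2\\-d_2&d_1\end{pmatrix}.\]
The second matrix is the matrix of ranks of the virtual $E$-$F$-bimodule
\[\begin{pmatrix}u[D_1]&-v[D_2]\\-[D]&[D]\end{pmatrix}.\]
Thus $[X]$ is invertible. Theorem~\ref{thm main} gives derived equivalent algebras $B$ and $A$ with six simple modules each, whose endomorphism rings are
\[k,\ k,\ k,\ D,\ D,\ D\qquad\text{and}\qquad k,\ k,\ D,\ D,\ D_1,\ D_2,\]
respectively. Every number field and every $p$-adic field has central division algebras of all degrees, so over these fields we may take $d_1=2$ and $d_2=3$. Then $A$ has a simple module whose endomorphism ring is a quaternion algebra, and $B$ has none.

\subsection{Number fields}
Let $L/k$ be a finite Galois extension with group $\mathcal{G}$, and let $K$ and $K'$ be the fixed fields of subgroups $\mathcal{H}$ and $\mathcal{H}'$. Extending scalars to $L$ identifies $\Hom(K,K')$ with the group of $\mathcal{G}$-invariant integer matrices indexed by $\mathcal{G}/\mathcal{H}\times\mathcal{G}/\mathcal{H}'$. Under this identification, composition is matrix multiplication, and the actual bimodules are the matrices with non-negative entries. Thus $K\simeq K'$ if and only if the permutation lattices $\mathbb{Z}[\mathcal{G}/\mathcal{H}]$ and $\mathbb{Z}[\mathcal{G}/\mathcal{H}']$ are isomorphic.

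Scott showed that this happens for two non-conjugate subgroups of $\mathrm{PSL}_2(\mathbb{F}_{29})$ that are isomorphic to the alternating group $A_5$ \cite{Sc}. This group is a Galois group over $\mathbb{Q}$, and one obtains non-isomorphic number fields $K\simeq K'$ of degree $203$, see \cite{Pr}. The isomorphism is necessarily a virtual bimodule, so we use the proof of Theorem~\ref{thm classification} with $H=0$. It gives a $\mathbb{Q}$-algebra $B$ of global dimension at most two and a derived equivalent finite-dimensional DG algebra $A$ with
\[B/\rad B=K^6\qquad\text{and}\qquad A/\rad A=K^5\times K'.\]
Note that this construction has two copies of $K$ on each of the three levels of $B$. The example announced in the abstract is proved here only in this form, with three further common factors $K$, that is, with six simple modules on each side.

\subsection{Finite fields and the real numbers}
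Over some fields, Proposition~\ref{prop necessary} recovers the whole list of division rings.

Let $k=\mathbb{F}_q$, and let $E$ be Morita equivalent to $\prod_i\mathbb{F}_{q^{n_i}}$. The group $\Hom(\mathbb{F}_{q^m},E)$ has rank
\[\sum_i\gcd(m,n_i)=\sum_{d\mid m}\phi(d)\,\#\{i: d\mid n_i\},\]
where $\phi$ is Euler's function. By M\"obius inversion, these ranks determine the multiset of the $n_i$.

Now let $k=\mathbb{R}$, and let $E$ be Morita equivalent to $\mathbb{R}^a\times\mathbb{C}^b\times\mathbb{H}^c$. The groups $\Hom(\mathbb{R},E)$ and $\Hom(\mathbb{C},E)$ have ranks $a+b+c$ and $a+2b+c$. The restriction map $\Hom(\mathbb{C},E)\to\Hom(\mathbb{R},E)$ has cokernel $(\mathbb{Z}/2)^a$. These data determine $a$, $b$ and $c$.

Hence, over a finite field or over $\mathbb{R}$, derived equivalent smooth finite-dimensional DG algebras have Morita equivalent semisimple parts.

\begin{thebibliography}{NRS}
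\bibitem[BK]{BK} M. C. R. Butler and A. D. King, Minimal resolutions of algebras, \emph{J. Algebra} 212 (1999).
\bibitem[Ef]{Ef} A. I. Efimov, Wall finiteness obstruction for DG categories, preprint (2023).
\bibitem[Go]{Go} I. Goodbody, Additive invariants of finite-dimensional DG-algebras, arXiv:2610.26302.
\bibitem[Ke]{Ke} B. Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994).
\bibitem[Ku]{Ku} A. Kuznetsov, A simple counterexample to the Jordan--H\"older property for derived categories, preprint (2013).
\bibitem[Le]{Le} J. Lewin, A matrix representation for associative algebras I, \emph{Trans. Amer. Math. Soc.} 188 (1974).
\bibitem[LS]{LS} Y. Liu and Y. Shen, Phantom categories on 3-vertex directed DG quivers, arXiv:2609.27191.
\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra} (2017).
\bibitem[MP]{MP} A. S. Merkurjev and I. A. Panin, $K$-theory of algebraic tori and toric varieties, \emph{$K$-Theory} 12 (1997).
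\bibitem[NRS]{NRS} A. Neeman, A. Ranicki and A. Schofield, Representations of algebras as universal localizations, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004).
\bibitem[O1]{O1} D. Orlov, Finite-dimensional differential graded algebras and their geometric realizations, \emph{Adv. Math.} 366 (2020).
\bibitem[O2]{O2} D. Orlov, Smooth DG algebras and twisted tensor product, \emph{Russian Math. Surveys} 78 (2023).
\bibitem[Pr]{Pr} D. Prasad, A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians, \emph{Adv. Math.} 312 (2017).
\bibitem[Ri]{Ri} C. M. Ringel, The braid group action on the set of exceptional sequences of a hereditary Artin algebra, \emph{Contemp. Math.} 171 (1994).
\bibitem[Sc]{Sc} L. L. Scott, Integral equivalence of permutation representations, in \emph{Group Theory (Granville, OH, 1992)}, World Scientific (1993).
\bibitem[TV]{TV} G. Tabuada and M. Van den Bergh, Noncommutative motives of separable algebras, \emph{Adv. Math.} 303 (2016).
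\bibitem[Th]{Th} R. W. Thomason, The classification of triangulated subcategories, \emph{Compositio Math.} 105 (1997).
\bibitem[To]{To} B. To\"en, The homotopy theory of dg-categories and derived Morita theory, \emph{Invent. Math.} 167 (2007).
\end{thebibliography}

\end{document}
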